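\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]

\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak\par}
\newcommand{\iN}{\mathbin{\lrcorner}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\title{Lagrangian versus Hamiltonian critical points in the Lepage--Dedecker theory:\\ a short proof of their equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}
H\'elein and Kouneiher showed that Dedecker's Legendre correspondence matches the critical points of a Lagrangian action with those of a Hamiltonian action. We deduce this from one identity: the two actions differ by the integral of a function which vanishes, together with its differential, along Legendre lifts. We use only a pointwise form of the regularity that the original proof takes for granted. Examples show that the theorem is false if this regularity is simply omitted. It can be omitted for open sets of $n$-forms and for the Lepage theories transversal to the pseudofibers.

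\section{Introduction}
\subsection{Presentation}

A variational problem with several variables comes with two action principles. For instance, for functions $u:\R^n\to\R$ and momenta $p:\R^n\to\R^n$, take
\[
\cL[u]=\int\Big(\tfrac12|\nabla u|^2-V(u)\Big)dx,\qquad
\cI[u,p]=\int\Big(p\cdot\nabla u-\tfrac12|p|^2-V(u)\Big)dx .
\]
Completing the square gives
\begin{equation}\label{square}
\cI[u,p]=\cL[u]-\tfrac12\int|p-\nabla u|^2\,dx .
\end{equation}
Stationarity in $p$ forces $p=\nabla u$, and then the last term is stationary in every direction. So the two principles are equivalent.

\medskip\noindent
This example belongs to the de Donder--Weyl theory. Lepage \cite{Lepage} found many other Hamiltonian theories, and Dedecker \cite{Dedecker} placed them all in the bundle $\Lambda^nT^*\cN$ of $n$-forms on a manifold $\cN$ (see \cite{Helein} for the history). There velocities and momenta are related by a correspondence, which may be multivalued in both directions. H\'elein and Kouneiher first proved the equivalence by a computation in coordinates, for open sets of $n$-forms on which the velocity is a smooth function of the momentum \cite{HK0}. Their general result, for a subbundle $\cM\subset\Lambda^nT^*\cN$ of any dimension, is \cite[Theorem 2.1]{HK}. It is completed by the Hamilton equations of \cite[Theorem 2.2]{HK}.\footnote{Statements and numbers refer to the arXiv text of \cite{HK}.} These are the two theorems proved here. For the de Donder--Weyl theory on jet bundles, other treatments are given in \cite{EMR} and, by means of the Hamilton--Pontryagin principle, in \cite{VYL}.

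\medskip\noindent
The proof in \cite{HK} compares the two actions only on {\em Legendre lifts}, the analogues of the pairs $(u,\nabla u)$. It therefore has to cover each deformation of the field by a smooth family of Legendre lifts inside $\cM$, to split an arbitrary variation into the velocity of such a family and a vertical remainder, and to treat the two parts separately. In Section 2 we use instead an analogue of (\ref{square}), valid for all submanifolds, and differentiate it once. No family of lifts is constructed and no variation is split. Nor do we need coordinates or the Euler--Lagrange equations.

\medskip\noindent
The underlying idea is classical in mechanics. The function which replaces the square in (\ref{square}) is, up to sign, the excess function of Weierstrass. Arnold \cite[\S 45]{Arnold} explains the equivalence of the two principles by the stationarity of $p\dot q-H$ in $p$. The closest formula that we know is that of Abbondandolo and Schwarz \cite{AS}, who write the Hamiltonian action of a loop, for a convex Hamiltonian, as the Lagrangian action minus a second order remainder. Our point is that this argument needs neither convexity nor a Legendre map. From \cite{HK} we keep the setting, the way in which vertical variations detect Legendre lifts, and the standard passage to the Hamilton equations. All of these steps are proved below.

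\medskip\noindent
The hypotheses call for a comment. Besides its stated Legendre Correspondence Hypothesis, \cite{HK} uses without proof that the Hamiltonian is differentiable and that certain paths can be lifted to the correspondence. We record what we need of this as a Regularity Assumption, so our proof applies whenever the original one does. Under the stated hypothesis alone, both parts of the theorem are false, as we show in Section 3.1. In Section 3.2 we show that the stated hypothesis does suffice in the main cases, which include all open subsets of $\Lambda^nT^*\cN$ and of the de Donder--Weyl bundle. Section 2 is independent of Section 3.

\subsection{Notations}

Smooth means $C^\infty$. For $X=X_1\wedge\cdots\wedge X_n$, an $n$-form $p$ and an $(n+1)$-form $\alpha$, we set $\langle X,p\rangle=p(X_1,\dots,X_n)$ and $X\iN\alpha=\alpha(X_1,\dots,X_n,\cdot\,)$. For a vector $\xi$ we set $\xi\iN\alpha=\alpha(\xi,\cdots)$.

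\medskip\noindent
The $n$-dimensional submanifolds $S$ over which we integrate are smooth, oriented and without boundary. They may be immersed. A {\bf deformation} of $S$ is a smooth family of maps $\gamma_s$ from $S$ to the ambient manifold, equal to the inclusion for $s=0$ and outside a fixed compact set. Its velocity $\xi=\partial_s\gamma_s|_{s=0}$ can be any compactly supported vector field along $S$. The first variation of an action is obtained by differentiating under the integral sign, and by the chain rule it depends only on $\xi$. If it vanishes for all $\xi$, then $S$ is a {\bf critical point}. This is a local property of $S$.\footnote{The manifold $\cM$ below may have a boundary. As in \cite{HK}, all tangent vectors $\xi$ are admitted there too. To deform in their direction, extend $\cM$ locally across its boundary and extend the Hamiltonian $\cH$ as a $C^1$ function. The first variation involves only the values of $\cH$ and $d\cH$ along $S$, so the extension plays no role.}

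\section{The equivalence theorem}
\subsection{Lagrangian formulation}

Let $n,k\geq1$, and let $\cN$ be a manifold of dimension $n+k$ carrying a closed $n$-form $\omega$ without zeros. An oriented $n$-plane of $T_q\cN$ on which $\omega$ is positive is spanned by a unique element of
\[
D^\omega_q\cN:=\{z=z_1\wedge\cdots\wedge z_n\in\Lambda^nT_q\cN\ /\ \langle z,\omega\rangle=1\}.
\]
These sets have dimension $nk$ and are the fibers of a bundle $D^\omega\cN$. Fix a smooth function $L:D^\omega\cN\to\R$. If $G\subset\cN$ is an $n$-dimensional submanifold with $\omega_{|G}>0$, and $z_G\in D^\omega_q\cN$ spans $T_qG$, the Lagrangian action is
\[
\cL[G]:=\int_GL(q,z_G)\,\omega .
\]

\subsection{The Legendre correspondence}

Let $\Pi:\cM\to\cN$ be a smooth fiber subbundle of $\Lambda^nT^*\cN$. Its fibers $\cM_q$ are submanifolds, not necessarily linear, and may have a boundary. Put
\[
\cB:=\{(q,z,p)\ /\ z\in D^\omega_q\cN,\ p\in\cM_q\},\qquad
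\pi:\cB\to\cM,\quad\pi(q,z,p):=(q,p).
\]
For functions on $\cB$, the symbols $\partial/\partial z$ and $\partial/\partial p$ denote the differentials along $D^\omega_q\cN$ and along $\cM_q$, with $q$ fixed. Let
\[
W(q,z,p):=\langle z,p\rangle-L(q,z).
\]
The {\bf Legendre correspondence} is the set $\cC\subset\cB$ where $\partial W/\partial z=0$. We write $Z_q(p):=\{z\ /\ (q,z,p)\in\cC\}$. The following hypothesis of \cite{HK} is in force throughout the paper.

\medskip\noindent
{\bf Legendre Correspondence Hypothesis} --- {\em For each $(q,p)\in\cM$ the set $Z_q(p)$ is a nonempty connected smooth submanifold of $D^\omega_q\cN$. For $z_0\in Z_q(p)$ and $z\in D^\omega_q\cN$,}
\begin{equation}\label{LCH}
z\in Z_q(p)\quad\Longleftrightarrow\quad
\langle z-z_0,\dot p\rangle=0\ \hbox{ for all }\dot p\in T_p\cM_q .
\end{equation}

\noindent
The function $W(q,\cdot,p)$ is constant on $Z_q(p)$, a connected manifold of critical points. Its value there is the {\bf Hamiltonian} $\cH(q,p)$. The function which replaces the square in (\ref{square}) is
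\[
E:\cB\to\R,\qquad E(q,z,p):=\langle z,p\rangle-L(q,z)-\cH(q,p).
\]
By construction $E=0$ and $\partial E/\partial z=0$ on $\cC$.

\medskip\noindent
We also write $\omega$ for $\Pi^*\omega$. From now on $\Gamma$ denotes an $n$-dimensional submanifold of $\cM$ with $\omega_{|\Gamma}>0$. This inequality makes $\Pi_{|\Gamma}$ an immersion. We denote by $G=\Pi(\Gamma)$ the resulting submanifold of $\cN$, parametrized by $\Gamma$, and we set
\[
j:\Gamma\to\cB,\qquad j(q,p):=(q,z_G,p).
\]
We call $\Gamma$ a {\bf Legendre lift} of $G$ if $j(\Gamma)\subset\cC$.

\medskip\noindent
The set $\cC$ need not be a manifold. For $c\in\cC$, let $T_c\cC\subset T_c\cB$ be the linear span of the initial velocities of the smooth paths which start from $c$ and stay in $\cC$. For the rest of Section 2 we make the following assumption.

\medskip\noindent
{\bf Regularity Assumption} --- {\em The function $\cH$ is $C^1$. For $c=(q,z,p)\in\cC$, the space $d\pi(T_c\cC)$ contains $T_p\cM_q$. It is all of $T_{(q,p)}\cM$ if $c\in j(\Gamma)$ for some Legendre lift $\Gamma$.}

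\medskip\noindent
{\em Remark} --- Each of these three conditions is implicit in \cite{HK}. The first is used to vary the Hamiltonian action and to write the Hamilton equations. The second is the lifting of paths of $\cM_q$ in the proof of \cite[Lemma 2.2]{HK}. The third follows from the second by following a single point in the families of Legendre lifts chosen in \cite[\S 2.1.3]{HK}. All three hold, for instance, if $\cC$ is a submanifold on which $\pi$ is a submersion.

\begin{lemm}\label{key}
(i) A point of $\cB$ belongs to $\cC$ if and only if $\partial E/\partial p$ vanishes there.\\
(ii) If $\Gamma$ is a Legendre lift, then $dE$ vanishes at every point of $j(\Gamma)$.
\end{lemm}
{\em Proof} --- Let $c\in\cC$. The form $dE_c$ vanishes on $T_c\cC$, since $E=0$ on $\cC$, and on $\ker d\pi_c$, since $\partial E/\partial z=0$. So it vanishes on every vector whose projection lies in $d\pi(T_c\cC)$. This proves (ii) and the ``only if'' part of (i).

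Conversely, suppose that $\partial E/\partial p$ vanishes at $(q,z,p)$, and pick $z_0\in Z_q(p)$. For all $\dot p\in T_p\cM_q$,
\[
\langle z-z_0,\dot p\rangle
=\frac{\partial E}{\partial p}(q,z,p)(\dot p)-\frac{\partial E}{\partial p}(q,z_0,p)(\dot p)=0 .
\]
Hence $z\in Z_q(p)$ by (\ref{LCH}). \bbox

\subsection{Critical points}

The Poincar\'e--Cartan form on $\cM$ is $\theta_{(q,p)}:=\Pi^*p$, and the Hamiltonian action is
\[
\cI[\Gamma]:=\int_\Gamma\theta-\cH\omega .
\]
On any $\Gamma$, Legendre lift or not, we have $\theta=\langle z_G,p\rangle\,\omega$. Therefore
\begin{equation}\label{identity}
(\theta-\cH\omega)_{|\Gamma}=L(q,z_G)\,\omega+(E\circ j)\,\omega .
\end{equation}
This is the analogue of (\ref{square}). Let $\gamma_s$ be any deformation of $\Gamma$, with velocity $\xi$. For small $s$ we still have $\gamma_s^*\omega>0$, so (\ref{identity}) applies to $\gamma_s$, with a map $j_s:\Gamma\to\cB$ in place of $j$. Differentiating at $s=0$ gives
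\begin{equation}\label{variation}
\delta\cI[\Gamma](\xi)=\delta\cL[G](\Pi_*\xi)
+\int_\Gamma\Big(dE(\partial_sj_s)\,\omega+(E\circ j)\,\partial_s(\gamma_s^*\omega)\Big).
\end{equation}
Both parts of the main theorem can be read from this formula.

\begin{theo}[H\'elein--Kouneiher]\label{main}
(i) Let $\Gamma$ be a Legendre lift of $G$. Then $\Gamma$ is critical for $\cI$ if and only if $G$ is critical for $\cL$.\\
(ii) Every critical point $\Gamma$ of $\cI$ is a Legendre lift, and its projection $\Pi(\Gamma)$ is critical for $\cL$.
\end{theo}
{\em Proof} --- (i) Both $E$ and $dE$ vanish at the points of $j(\Gamma)$, by Lemma \ref{key}(ii). So (\ref{variation}) reads $\delta\cI[\Gamma](\xi)=\delta\cL[G](\Pi_*\xi)$. Since $\Pi$ is a submersion, every compactly supported vector field along $G$ has the form $\Pi_*\xi$.

(ii) Deform $\Gamma$ inside the fibers of $\Pi$. Then $q$, $z_G$ and $\gamma_s^*\omega$ do not move, and (\ref{variation}) reads
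\[
0=\int_\Gamma\Big(\frac{\partial E}{\partial p}\circ j\Big)(\xi)\,\omega .
\]
As the vertical field $\xi$ is arbitrary, $\partial E/\partial p=0$ on $j(\Gamma)$. Thus $\Gamma$ is a Legendre lift by Lemma \ref{key}(i), and part (i) applies. \bbox

\noindent
The invariance along pseudofibers \cite[Corollary 2.1]{HK} follows at once. Let $(T_zD^\omega_q\cN)^\perp$ be the space of $n$-forms which annihilate $T_zD^\omega_q\cN\subset\Lambda^nT_q\cN$.

\begin{coro}\label{coro}
Let $\Gamma$ be critical for $\cI$. Move each $(q,p)\in\Gamma$ to a point $(q,p+\rho)\in\cM$, where $\rho\in(T_{z_G}D^\omega_q\cN)^\perp$ depends smoothly on $(q,p)$. The resulting submanifold is critical for $\cI$.
\end{coro}
{\em Proof} --- By Theorem \ref{main}(ii), $\Gamma$ is a Legendre lift of a critical $G$. Adding $\rho$ changes neither $G$ nor $\partial W/\partial z$. So we obtain another Legendre lift of $G$, and Theorem \ref{main}(i) applies. \bbox

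\subsection{Hamilton equations}

Let $\Omega:=d\theta$. Since $\omega$ is closed, the differential of $\theta-\cH\omega$ is $\Omega-d\cH\wedge\omega$. Cartan's formula and Stokes' theorem then give
\begin{equation}\label{cartan}
\delta\cI[\Gamma](\xi)=\int_\Gamma\xi\iN(\Omega-d\cH\wedge\omega).
\end{equation}

\begin{theo}[H\'elein--Kouneiher]\label{hamilton}
Let $X$ be the field of $n$-vectors tangent to $\Gamma$ with $\langle X,\omega\rangle=1$. Then $\Gamma$ is critical for $\cI$ if and only if
\begin{equation}\label{h1}
X\iN(\Omega-d\cH\wedge\omega)=0\quad\hbox{at every point of }\Gamma .
\end{equation}
If $\cH$ is constant on $\Gamma$, this equation is equivalent to
\begin{equation}\label{h2}
X\iN\Omega=(-1)^nd\cH .
\end{equation}
\end{theo}
{\em Proof} --- The integrand in (\ref{cartan}) equals $(-1)^n\big(X\iN(\Omega-d\cH\wedge\omega)\big)(\xi)\,\omega$. Since $\xi$ is arbitrary, the first claim follows. If $d\cH$ vanishes on the vectors tangent to $\Gamma$, then $X\iN(d\cH\wedge\omega)=(-1)^nd\cH$, which gives the second. \bbox

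\noindent
{\em Remark} --- In \cite{HK} the solution $X\in\Lambda^nT_m\Gamma$ of (\ref{h2}) is also stated to be unique. As $\Lambda^nT_m\Gamma$ is a line, this holds exactly when $d\cH_m\neq0$. That is the case whenever $\omega_q$ is tangent to $\cM_q$ at $m=(q,p)$, as for open sets and for the de Donder--Weyl bundle. Indeed Lemma \ref{key}(i) then gives $d\cH_m(\omega_q)=\langle z_G,\omega_q\rangle=1$.

\section{The study of the Regularity Assumption}

We now drop the Regularity Assumption. As long as $\cH$ is $C^1$, formula (\ref{variation}) remains true. Along a Legendre lift we have $E=0$ and $\partial E/\partial z=0$, so the integrand in (\ref{variation}) depends only on the pointwise value of $\xi$. Hence $G$ and $\Gamma$ can both be critical only if $dE=0$ at all points of $j(\Gamma)$. The conclusion of Lemma \ref{key}(ii) is thus exactly what the theorem requires.

\subsection{Some examples}

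{\bf Example 1} --- {\em The Legendre Correspondence Hypothesis is not enough} --- Take $n=k=1$, $\cN=\R^2$ with coordinates $(x,y)$, and $\omega=dx$, so that $z=\partial_x+v\partial_y$. For a constant $a$, let
\[
L=\tfrac12\,y\,(v^2+a),\qquad\cM_{(x,y)}=\{t\,(dx+y\,dy)\ /\ t\in\R\}.
\]
Then $W=t(1+yv)-\frac12y(v^2+a)$ and $\partial W/\partial v=y(t-v)$. So $Z_q(p)$ is the point $v=t$ if $y\neq0$, and the whole line if $y=0$. Since $\langle z-z_0,\dot p\rangle=\dot t\,y\,(v-v_0)$, condition (\ref{LCH}) holds in both cases. The functions
\[
\cH=t+\tfrac12\,y\,(t^2-a),\qquad E=-\tfrac12\,y\,(v-t)^2
\]
are smooth. The line $\Gamma=\{y=0,\ t=1\}$ is a Legendre lift of $G=\{y=0\}$, but $dE=-\frac12dy$ on $j(\Gamma)$. With $\eta=dy(\xi)$ we find
\[
\delta\cL[G](\Pi_*\xi)=\frac a2\int\eta\,dx,\qquad
\delta\cI[\Gamma](\xi)=\frac{a-1}2\int\eta\,dx .
\]
For $a=0$, $G$ is critical and $\Gamma$ is not. For $a=1$, $\Gamma$ is critical and $G$ is not. So both parts of Theorem \ref{main} fail.

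\medskip\noindent
{\bf Example 2} --- {\em Invariance under $p\mapsto p+\lambda\omega$ does not help} --- Take $\cN=\R^5$ with coordinates $(x^1,x^2,y^1,y^2,u)$, and $\omega=dx^1\wedge dx^2$. Let $v$ be the matrix of the slopes $\partial y^i/\partial x^\mu$, let $w$ be the slope $\partial u/\partial x^1$, and let $L=\frac12|v|^2+\frac12uw^2$. Let $\cM$ consist of the forms
\[
e\,\omega+\sum_{i,\mu}p^\mu_i\,dy^i\wedge(\partial_{x^\mu}\iN\omega)+r\,(dy^1\wedge dy^2+u\,du\wedge dx^2),\qquad|r|<1 .
\]
Then
\[
W=e+\big(p\cdot v+r\det v-\tfrac12|v|^2\big)+u\,\big(rw-\tfrac12w^2\big).
\]
The first bracket is a strictly concave quadratic polynomial in $v$, with a unique critical point $v(p,r)$. Thus $Z_q$ is the affine space defined by $v=v(p,r)$ and $u(w-r)=0$, and $\cH$ is smooth. The right-hand side of (\ref{LCH}) says that $v=v_0$ and $u(w-w_0)=0$, so (\ref{LCH}) holds. The plane $G=\{y^1=y^2=u=0\}$ is critical. Along its Legendre lift $e=0$, $p^\mu_i=0$, $r=\frac12$ we have $dE=-\frac18du$, so this lift is not critical.

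\subsection{Bundles transversal to the pseudofibers}

For fixed $(q,z)$, the $n$-forms $p$ which solve $\partial W/\partial z=0$ form an affine space parallel to $(T_zD^\omega_q\cN)^\perp$, called the enlarged pseudofiber in \cite{HK}. We say that $\cM$ is {\bf transversal} if each $\cM_q$ is transversal to all these spaces. Equivalently, for every $(q,z,p)\in\cC$ the restriction map
\begin{equation}\label{transv}
T_p\cM_q\longrightarrow(T_zD^\omega_q\cN)^*
\end{equation}
is onto. Open subsets of $\Lambda^nT^*\cN$ are transversal. So are open subsets of the de Donder--Weyl bundle, where $\langle z,p\rangle=e+p^\mu_iv^i_\mu$ runs over all affine functions of the slopes.

\medskip\noindent
We shall use two classical facts about manifolds without boundary of equal dimension (see \cite[Chapters 1 and 8]{Spivak}). First, a continuous injection between them is open (invariance of domain). Second, if they are connected and oriented and $f$ is a smooth proper map between them, then $\int f^*\eta=\deg f\int\eta$ for every compactly supported form $\eta$ of top degree. Here $\deg f$ is the signed number of preimages of a regular value. By uniform approximation, $\eta$ may be merely continuous.

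\begin{prop}\label{auto}
Assume that $\cM$ is transversal, has no boundary and satisfies the Legendre Correspondence Hypothesis. Then $\cH$ is $C^1$ and $dE=0$ at every point of $\cC$. Consequently all results of Section 2 hold for $\cM$ without the Regularity Assumption.
\end{prop}
{\em Proof} --- The map (\ref{transv}) is the derivative of $\partial W/\partial z$ with respect to $p$. Since it is onto, $\cC$ is a submanifold of $\cB$ of the same dimension as $\cM$. By (\ref{LCH}), a vector tangent to $Z_q(p)$ is annihilated by $T_p\cM_q$, so it is zero by transversality. Being connected, $Z_q(p)$ is a point. Thus $f:=\pi_{|\cC}$ is a smooth bijection onto $\cM$, and hence a homeomorphism.

Let $U\subset\cM$ be a coordinate ball over which $\cB$ is trivialized. Then $V:=f^{-1}(U)$ is the graph of a continuous map $m\mapsto z(m)$. Both $\cH(m)=W(m,z(m))$ and the $1$-form $\alpha_m:=\frac{\partial W}{\partial m}(m,z(m))$ are continuous on $U$. The function $h:=W_{|V}=\cH\circ f$ is smooth, and $dh=f^*\alpha$ because $\partial W/\partial z=0$ on $V$.

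The manifold $V$ is homeomorphic to a ball, hence connected and orientable, and $f:V\to U$ is proper of degree $\pm1$. For every smooth form $\beta$ of degree $\dim\cM-1$ with compact support in $U$, we get
\[
\int_U\alpha\wedge\beta+\cH\,d\beta=\pm\int_Vd\,(h\,f^*\beta)=0 .
\]
So $d\cH=\alpha$ in the sense of distributions. As $\cH$ and $\alpha$ are continuous, $\cH$ is $C^1$ with differential $\alpha$. This means that $dE=0$ at each point of $V$.

In Section 2 the Regularity Assumption served only to give the $C^1$ regularity of $\cH$ and the first paragraph of the proof of Lemma \ref{key}. Both are now supplied. \bbox

\noindent
{\bf Example 3} --- {\em A degenerate Hessian} --- Take $\cN$ and $\omega$ as in Example 1, $L=v^4/4$ and $\cM=T^*\cN$. The covector $e\,dx+p\,dy$ corresponds to $v=p^{1/3}$, and $\cH=e+\frac34|p|^{4/3}$. The path $p(s)=s$ has no differentiable lift to $\cC$, so the proofs in \cite{HK0} and \cite{HK} do not apply, whereas Proposition \ref{auto} does. In point mechanics, the derivation of the Hamilton equations without an invertible Hessian was studied earlier by Pucci and Serrin \cite{PS}.

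\begin{thebibliography}{99}

\bibitem{AS} A. Abbondandolo, M. Schwarz, {\em The role of the Legendre transform in the study of the Floer complex of cotangent bundles}, Comm. Pure Appl. Math. 68 (2015); arXiv:1306.4087.

\bibitem{Arnold} V. I. Arnold, {\em Mathematical methods of classical mechanics}, 2nd edition, Springer, 1989.

\bibitem{Dedecker} P. Dedecker, {\em Calcul des variations, formes diff\'erentielles et champs g\'eod\'esiques}, in G\'eom\'etrie diff\'erentielle, Colloq. Intern. du CNRS LII, Strasbourg, 1953.

\bibitem{EMR} A. Echeverr\'{\i}a-Enr\'{\i}quez, M. C. Mu\~noz-Lecanda, N. Rom\'an-Roy, {\em Geometry of multisymplectic Hamiltonian first-order field theories}, J. Math. Phys. 41 (2000); arXiv:math-ph/0004005.

\bibitem{Helein} F. H\'elein, {\em Multisymplectic formalism and the covariant phase space}, arXiv:1106.2086.

\bibitem{HK0} F. H\'elein, J. Kouneiher, {\em Finite dimensional Hamiltonian formalism for gauge and field theories}, arXiv:math-ph/0010036.

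\bibitem{HK} F. H\'elein, J. Kouneiher, {\em Covariant Hamiltonian formalism for the calculus of variations with several variables: Lepage--Dedecker versus De Donder--Weyl}, Adv. Theor. Math. Phys. 8 (2004), 565--601; arXiv:math-ph/0401046.

\bibitem{Lepage} T. Lepage, {\em Sur les champs g\'eod\'esiques du calcul des variations}, Bull. Acad. Roy. Belg. Cl. Sci. 22 (1936).

\bibitem{PS} P. Pucci, J. Serrin, {\em On the derivation of Hamilton's equations}, Arch. Rational Mech. Anal. 125 (1994), 297--310.

\bibitem{Spivak} M. Spivak, {\em A comprehensive introduction to differential geometry}, vol.~I, 3rd edition, Publish or Perish, 1999.

\bibitem{VYL} J. Vankerschaver, H. Yoshimura, M. Leok, {\em The Hamilton--Pontryagin principle and multi-Dirac structures for classical field theories}, J. Math. Phys. 53 (2012); arXiv:1207.2814.

\end{thebibliography}

\end{document}
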